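# Weighted Nash Social Welfare for 2-value Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the division of indivisible goods among agents with arbitrary entitlements, when valuations are additive and every good is worth either $1$ or $p$ to every agent. The objective is the weighted Nash social welfare. We show that if $p$ is an integer or a half-integer, an optimal allocation can be computed in time $p^{O(p)}$ times a polynomial in the input length. Every other rational value of $p$ is NP-hard already for equal entitlements, so this settles the complexity of the problem for each fixed rational $p$. When $p$ is part of the input, we give a randomized FPTAS for integers and half-integers and a randomized $1.107$-approximation in general.

## 1 Introduction

In many division problems the agents have unequal claims: heirs hold different shares of an estate, and departments differ in size. The standard model gives agent $i$ an *entitlement* $w_i>0$, with $\sum_i w_i=1$, and evaluates an allocation $A$ by its *weighted Nash social welfare*

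$$\mathrm{NSW}(A)=\prod_i v_i(A_i)^{w_i}.$$

For additive valuations, a maximizer is Pareto-optimal and weakly weighted envy-free up to one good [10]. Finding one is APX-hard even for equal entitlements [19]. Feng and Li [16] gave an $(e^{1/e}+\varepsilon)$-approximation, where $e^{1/e}\approx1.445$.

Exact algorithms exist for restricted valuations. For binary valuations, they are known both for equal entitlements [7] and for arbitrary ones [22]. The next class is that of *2-value instances*, where every good is worth $1$ or $p$ to every agent. For equal entitlements this class is well understood. Akrami, Chaudhury, Mehlhorn, Shahkarami and Vermande [1] solved the case of integral $p$. Later work [2, 3] added half-integral $p$ and proved NP-hardness for every other rational $p>1$. These algorithms rely on the symmetry of the agents. For arbitrary entitlements, to the best of our knowledge, the complexity was open even for $p=2$.

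In this paper we show that entitlements do not move the boundary of tractability.

**Theorem 2.** *If $2p$ is an integer, an allocation of maximum weighted Nash social welfare can be computed in time $p^{O(p)}$ times a polynomial in the input length. The entitlements are arbitrary rationals given in binary.*

Together with the hardness result of [3], this gives a dichotomy.

**Corollary 1.** *Fix a rational $p>1$. Maximizing weighted Nash social welfare for values $\{1,p\}$ takes polynomial time if $2p$ is an integer, and is NP-hard otherwise.*

Our exact algorithm is not polynomial in $p$, unlike the algorithms for equal entitlements. We leave open whether this can be avoided. For $p$ in the input, we give a randomized FPTAS when $2p$ is an integer (Theorem 3) and a randomized $1.107$-approximation for all rational $p$ (Theorem 4).

### 1.1 Our Techniques

We start from the approach of [1]. Call an edge between an agent and a good *heavy* if the good is worth $p$ to her, and *light* otherwise. That paper treats the heavy edges as a matching and the light goods as interchangeable filler. It compares two solutions at minimum distance along alternating paths. It then sweeps one count, the number of heavy edges, and shows that a local change suffices for each step.

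The structure found in [1] is that the heavy part of some optimum is as balanced as possible. This fails with entitlements. Let $p=2$ and $w=(4/5,1/5)$, and take two goods that are heavy for both agents and one that is light for both. The optimum gives both heavy goods to the first agent. Dividing the heavy goods on their own, by balance or by weighted Nash welfare, gives one to each agent. We therefore keep the method of [1] and look for a different structure.

**Sensitivity to one more good.** We sweep the total number of goods used. Our structural result (Theorem 1) says that one more good changes the optimal utilities of only $O(p)$ agents. The bundles of many more agents may change, because an agent can trade two heavy goods for $2p$ light goods without changing her utility. We use these neutral trades to join alternating paths into longer chains. A chain changes utilities only at its two ends, so it changes the number of goods used by only $O(p)$. A pigeonhole argument then bounds the number of chains.

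**Finding the next optimum.** We guess the $O(p)$ utility changes, but not the agents they apply to. After color-coding, one weighted matching computation chooses these agents and reroutes all heavy goods.

**Comparing products exactly.** With entitlements in binary, it is not known how to compare the welfare of two arbitrary allocations in polynomial time (see [15]). Theorem 1 also shows that a suboptimal solution can be improved by changing $O(p)$ utilities. The improvement is a linear form in $O(p)$ logarithms, and Baker's theory bounds it from below.

### 1.2 Further Related Work

Arbitrary entitlements can be handled exactly for matroid rank valuations [24]. Garg, Husić, Murhekar and Végh [18] give approximation schemes for weighted agents who are identical or few in number. Cousins, Viswanathan and Zick [11] extend the result for integral $p$ to submodular valuations, for symmetric objectives. For equal entitlements, 2-value instances have a $1.0345$-approximation [2], and the factor $e^{1/e}$ for additive valuations has recently been beaten [23]. See [4, 17] for other recent work on the weighted problem.

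Several of our tools come from earlier work. Matchings with parity constraints were used for half-integral $p$ in [3], and our chains resemble the exchanges in jump systems [8]. The pigeonhole step is the one-dimensional case of the Steinitz argument of Eisenbrand and Weismantel [14]. Sensitivity theorems of a similar kind are known for exact matroid problems [13]. Color-coding is due to Alon, Yuster and Zwick [5]. The use of Baker's theory to compare products of powers appears in [15].

## 2 Preliminaries

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. We assume $m\ge n$, since otherwise every allocation has welfare zero. The entitlements are $w_i=b_i/B$, where the $b_i$ are positive integers and $B=\sum_i b_i$.

Unless stated otherwise, $P=2p\ge2$ is an integer. We double all values, so a good is worth $2$ or $P$. The case $p=1$ is included for use in Section 6.

### 2.1 Utility Graphs and Plans

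The *utility graph* is the complete bipartite graph on $N\cup M$, with each edge marked heavy or light. Every good is worth at least $2$ to everyone. So for light edges, only their number at each agent matters.

**Definition 1.** A *plan* $X=(H,\ell)$ consists of a set $H$ of heavy edges, at most one at each good, and a vector $\ell\in\mathbb Z_{\ge0}^N$. Let $h_i$ be the degree of agent $i$ in $H$. Her *utility* is $u_i(X)=Ph_i+2\ell_i$. The *size* of the plan is $|X|=|H|+\sum_i\ell_i$.

The definitions give

$$2|X|=\sum_i u_i(X)-(P-2)|H|. \tag{1}$$

**Observation 1.** *Every allocation of all goods gives a plan of size $m$ with the same utilities. Every plan of size at most $m$ gives an allocation with at least the same utilities.*

*Proof.* For the first claim, keep the heavy edges and count the light ones. For the second, assign goods along $H$ and give each agent $i$ at least $\ell_i$ of the remaining goods. ∎

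A *state* is a pair $(h,\ell)$ of nonnegative integers, and its utility is $Ph+2\ell$. If $u$ is the utility of some state, let $(\kappa(u),\lambda(u))$ be the state of utility $u$ with the largest first coordinate. Then $\lambda(u)<P$, because $(h,\ell)$ and $(h+2,\ell-P)$ have the same utility. Every state $(h,\ell)$ of utility $u$ has $h\le\kappa(u)$, and $P(\kappa(u)-h)$ is even.

We work with objectives of the form

$$W(X)=\sum_i f_i(u_i(X)),$$

where each $f_i:\mathbb Z_{\ge0}\to\mathbb R$ is concave. This means that the *marginals* $f_i(u)-f_i(u-1)$ are non-increasing in $u$. A plan is *optimal* if it maximizes $W$ among the plans of its size. We say that numbers *agree in sign* if they are all nonnegative or all nonpositive.

**Observation 2.** *Let $f$ be concave, and let $\delta_1,\dots,\delta_r$ be integers that agree in sign. Put $z_j=u+\delta_1+\dots+\delta_j$, and assume $z_0,z_r\ge0$. For every $J\subseteq\{1,\dots,r\}$,*

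$$f\Big(u+\sum_{j\in J}\delta_j\Big)-f(u)\ \ge\ \sum_{j\in J}\big(f(z_j)-f(z_{j-1})\big).$$

*Proof.* Suppose the $\delta_j$ are nonnegative. Both sides are sums of equally many marginals, taken at distinct points above $u$, and the left side uses the largest ones. If the $\delta_j$ are nonpositive, both sides are negated sums of marginals at distinct points up to $u$, and the left side uses the smallest ones. ∎

### 2.2 Alternating Paths

Let $X=(H,\ell)$ and $Y=(H',\ell')$ be plans. Their *distance* is $|H\oplus H'|+\|\ell-\ell'\|_1$.

As in [1], we *link* the edges of $H\oplus H'$ into alternating paths and cycles.

- If a good has two edges in $H\oplus H'$, we link them. If it has only one, we call that edge *loose*.
- At each agent $i$, we link as many disjoint pairs as possible, each consisting of an edge of $H\setminus H'$ and an edge of $H'\setminus H$.

This leaves $|h'_i-h_i|$ edges unlinked at $i$. They all lie in $H'$ if $h'_i>h_i$, and all in $H$ if $h'_i<h_i$.

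## 3 Properties of an Optimal Allocation

Call two plans *close* if their utility vectors differ in at most $4P$ coordinates, and by at most $4P^2$ in each. This section proves the following theorem.

**Theorem 1.** *Let the functions $f_i$ be concave, and let $X$ be a plan of size $s$.*

*(a) If $X$ is optimal, then some optimal plan of size $s+1$ is close to $X$.*

*(b) If $X$ is not optimal, then some plan $Y$ of size $s$ with $W(Y)>W(X)$ is close to $X$.*

We first split the change in one agent's state into small parts. The *shift* of an integer pair $(\alpha,\beta)$ is $P\alpha+2\beta$. A nonzero pair is a *small piece* if $|\alpha|\le1$ and its shift has absolute value at most $P$. The pairs $\pm(2,-P)$ are the *neutral pieces*. Their shift is zero.

**Lemma 1.** *Every integer pair $(d,e)$ is a sum of small and neutral pieces whose first coordinates agree in sign, whose second coordinates agree in sign, and whose shifts agree in sign. If $|e|<P$, no neutral piece occurs.*

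*Proof.* If $d$ and $e$ agree in sign, use copies of $(1,0)$ and $(0,1)$, or of their negatives.

Otherwise we may assume $d>0>e$, by negating the pair if necessary. Subtract $(2,-P)$ as long as the first coordinate is at least $2$ and the second is at most $-P$. We are left with $(x,-y)$, where $x,y\ge0$ and either $x\le1$ or $y<P$.

- If $x=0$, use $y$ copies of $(0,-1)$.
- If $x=1$ and $2y\le P$, use the piece $(1,-y)$.
- If $x=1$ and $2y>P$, use $(1,-\lceil P/2\rceil)$ and copies of $(0,-1)$. All these shifts lie in $[-2,0]$.
- If $x\ge2$, then $y\le P-1\le2\lfloor P/2\rfloor$. Write $y=y_1+y_2$ with $0\le y_1,y_2\le\lfloor P/2\rfloor$. Use $(1,-y_1)$, $(1,-y_2)$ and $x-2$ copies of $(1,0)$. All these shifts lie in $[0,P]$. ∎

Now fix plans $X=(H,\ell)$ and $Y=(H',\ell')$, and link the edges of $H\oplus H'$ as in Section 2.2. For every agent $i$, split $(h'_i-h_i,\ell'_i-\ell_i)$ by Lemma 1. Link each piece $(\alpha,\beta)$ of $i$ to $|\alpha|$ of the edges still unlinked at $i$, using each such edge exactly once.

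The links form a graph whose nodes are the pieces and the edges of $H\oplus H'$. Every node has degree at most two. We call the connected components of this graph *moves*.

For a set $S$ of moves, let $X_S$ arise from $X$ as follows. Take the symmetric difference of $H$ with the edges in $S$. For each piece $(\alpha,\beta)$ of agent $i$ in $S$, add $\beta$ to $\ell_i$. Let $\bar S$ be the set of the other moves.

**Observation 3.** *$X_S$ is a plan. If $S$ contains all moves, then $X_S=Y$. Otherwise $X_S$ is at a smaller distance from $X$ than $Y$ is.*

*Proof.* Two edges of $H\oplus H'$ at the same good belong to the same move. So each good is treated as in $H$ or as in $H'$.

The second coordinates of the pieces of $i$ agree in sign. Hence the new value of $\ell_i$ lies between $\ell_i$ and $\ell'_i$, and is nonnegative. For the same reason, the distance between $X$ and $X_S$ is a sum of positive contributions, one for each move in $S$. ∎

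The effects of different moves on utilities and on the size add up. The next observation bounds the effect of one move.

**Observation 4.** *A move changes the utility of agent $i$ by the total shift of her pieces in it. It contains at most two small pieces. It changes the size by at most $P$ in absolute value.*

*Proof.* Two edges linked to each other at $i$ cancel in her degree. The edges linked to a piece $(\alpha,\beta)$ change her degree by $\alpha$. This proves the first claim.

Small pieces and loose edges have at most one link. A move is a path or a cycle, so it contains at most two such nodes in total.

Only loose edges contribute to the change in $|H|$, and only small pieces contribute to the change in $\sum_i u_i$. On the right side of (1), a loose edge contributes at most $P-2$ in absolute value, and a small piece at most $P$. So twice the size changes by at most $2P$. ∎

**Observation 5.** *For every set $S$ of moves, $W(X_S)+W(X_{\bar S})\ge W(X)+W(Y)$.*

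*Proof.* Suppose that $S$ changes the utility $u$ of agent $i$ by $\delta_1$, and $\bar S$ changes it by $\delta_2$. These numbers agree in sign, by Lemma 1 and Observation 4. Observation 2 with $J=\{2\}$ gives

$$f_i(u+\delta_1)+f_i(u+\delta_2)\ge f_i(u)+f_i(u+\delta_1+\delta_2).$$

Sum this over all agents. ∎

**Lemma 2.** *Consider $r$ integers in $[-P,P]$ whose sum is $0$ or $1$. If no nonempty proper subfamily sums to zero, then $r\le2P$.*

*Proof.* If one of the integers is zero, then $r=1$. Otherwise, order them as follows. When the current partial sum is at most $0$, take a positive term next. When it is at least $1$, take a negative term next. A suitable term exists as long as any term remains, because the total is $0$ or $1$.

All partial sums lie in $[1-P,P]$. The partial sums of lengths $0,\dots,r-1$ are distinct, since a repetition would give a nonempty proper subfamily of sum zero. Hence $r\le2P$. ∎

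*Proof of Theorem 1.* For (a), choose $Y$ at minimum distance from $X$ among the optimal plans of size $s+1$. For (b), choose $Y$ at minimum distance from $X$ among the plans of size $s$ with $W(Y)>W(X)$.

Suppose that a nonempty proper set $S$ of moves changes the size by zero. Then $|X_S|=s$ and $|X_{\bar S}|=|Y|$. By Observation 3, both plans are at a smaller distance from $X$ than $Y$ is.

In case (a), we have $W(X_S)\le W(X)$. Observation 5 gives $W(X_{\bar S})\ge W(Y)$, contradicting the choice of $Y$.

In case (b), Observation 5 gives $W(X_S)+W(X_{\bar S})>2W(X)$. So one of these two plans is better than $X$, again contradicting the choice of $Y$.

Thus no such $S$ exists. By Observation 4 and Lemma 2, there are at most $2P$ moves, and hence at most $4P$ small pieces. Only small pieces change utilities, each by at most $P$. So $X$ and $Y$ are close. ∎

The proof shows where half-integrality is used. If $p$ has denominator $q\ge3$, the smallest neutral trade involves $q$ heavy edges. The moves then branch, and a single move can have arbitrarily many ends.

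## 4 Algorithm

The algorithm has three phases. The first replaces logarithms by rational numbers. The second computes an optimal plan of each size $0,1,\dots,m$. The third turns the last plan into an allocation.

**Phase 1: Rounding the Objective**

Let $C=\lceil\log_2(Pm)\rceil+2$, and define

$$f^*_i(0)=-C,\qquad f^*_i(u)=w_i\ln u\quad(u\ge1).$$

These functions are increasing and concave. Let $W^*$ be the corresponding objective.

A plan of size at most $m$ has all utilities at most $Pm$. So it has $W^*\le-2$ if some utility is zero, and $W^*\ge0$ otherwise. In the second case, $W^*$ is the logarithm of the weighted geometric mean of the utilities. Since $m\ge n$, the second case occurs for some plan of size $m$. By Observation 1, it therefore suffices to maximize $W^*$ over plans of size $m$.

Let $\Gamma>0$ be the number given by Lemma 5 below, and put $\eta=\Gamma/(2Pm)$. For each agent $i$ and each $1\le u\le P(m+4P+4)$, compute a rational upper bound on $f_i^*(u)-f_i^*(u-1)$ with error at most $\eta$. Replace these bounds by their running minima in $u$. They remain upper bounds with error at most $\eta$, since the true marginals are non-increasing.

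Let $f_i$ have these marginals and $f_i(0)=-C$. Larger arguments are never used. The functions $f_i$ are concave, and every plan $X$ of size $m$ satisfies

$$W^*(X)\le W(X)\le W^*(X)+\Gamma/2. \tag{2}$$

**Phase 2: Adding One Good at a Time**

Let $X$ be an optimal plan of size $s<m$, with utilities $u_i$. We describe how to find an optimal plan of size $s+1$.

We use the perfect hash families of Naor, Schulman and Srinivasan [21]. For given $n$ and $k$, they construct $2^{O(k)}\log(2n)$ maps $N\to\{1,\dots,k\}$, in time $2^{O(k)}\mathrm{poly}(n)$, such that every set of at most $k$ agents is mapped injectively by one of them. We take $k=4P$ and call these maps *colorings*.

A *guess* consists of

- a coloring from this family;
- for each color $c$, an integer pair $(d_c,e_c)$ with $|d_c|\le4P+2$ and $|e_c|<P$;
- a number $t\in\{0,\dots,m\}$ of heavy edges.

Fix a guess. Split each pair $(d_c,e_c)$ by Lemma 1, and fix an order of its pieces. All these pieces are small. An agent $i$ of color $c$ is *eligible* for the pieces of color $c$ if

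$$\kappa(u_i)+d_c\ge0\quad\text{and}\quad\lambda(u_i)+e_c\ge0.$$

Discard the guess if some piece has no eligible agent. If the pieces of color $c$ have shifts $\delta_1,\delta_2,\dots$, the *gain* of an eligible agent $i$ from the $j$-th piece $\pi$ is

$$\gamma_{i,\pi}=f_i(u_i+\delta_1+\dots+\delta_j)-f_i(u_i+\delta_1+\dots+\delta_{j-1}).$$

We build a weighted graph whose vertices are the goods, some *slots*, and some *blockers*. Edges have weight zero unless stated otherwise.

1. Agent $i$ has $\kappa(u_i)$ slots. She has one extra slot $x_{i,\pi}$ for every piece $\pi=(1,\beta)$ for which she is eligible.
2. Every slot of $i$ is joined to every good that is heavy for $i$. If $P$ is odd, any two slots of the same agent are also joined.
3. A piece $\pi=(1,\beta)$ with $q$ eligible agents has $q-1$ blockers. Each of them is joined to every slot $x_{i,\pi}$, with weight $-\gamma_{i,\pi}$.
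4. A piece $\pi=(-1,\beta)$ has one blocker. It is joined to all slots of each eligible agent $i$, with weight $\gamma_{i,\pi}$.
5. There are $m-t$ further blockers, each joined to all goods.

A matching is *admissible* if it covers all goods and all blockers and, when $P$ is odd, all slots. Edmonds' algorithm [12] finds an admissible matching of maximum weight, or shows that none exists. To enforce the covering conditions, add a large constant to the weight of each edge for each endpoint that must be covered.

An admissible matching $\mu$ gives every piece $\pi$ to one eligible agent, its *receiver*.

- If $\pi=(1,\beta)$, the receiver is the unique agent whose slot $x_{i,\pi}$ is not matched to a blocker.
- If $\pi=(-1,\beta)$, the receiver is the agent who owns the slot matched to the blocker of $\pi$.
- If $\pi=(0,\beta)$, the receiver is a fixed eligible agent of maximum gain.

Let $\mathrm{val}(\mu)$ be the sum, over all pieces, of the receiver's gain. It differs from the weight of $\mu$ by a constant that depends only on the guess.

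Let $(c_i,r_i)$ be the sum of $(\kappa(u_i),\lambda(u_i))$ and all pieces received by $i$. Let $h_i$ be the number of her slots that are matched to goods. We define $X_\mu$ by assigning those goods to her along heavy edges and setting

$$\ell_i=r_i+P(c_i-h_i)/2.$$

**Phase 3: Handing Out the Goods**

Turn the final plan into an allocation, as in Observation 1.

> **Algorithm 1: WeightedTwoValueMaxNSW**
>
> 1. Compute the rounded functions $f_i$.
> 2. Let $X$ be the empty plan.
> 3. For $s=0,\dots,m-1$:
>    - For every guess, find an admissible matching $\mu$ of maximum weight, if there is one.
>    - Among the resulting plans $X_\mu$ of size $s+1$, replace $X$ by one that maximizes $W$.
> 4. Return an allocation obtained from $X$.

## 5 Correctness

We first show that a matching never promises more than its plan delivers. We then show that some guess leads to an optimal plan. Finally, we show that rounding does no harm.

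**Lemma 3.** *For every guess and every admissible matching $\mu$, the pair $X_\mu$ is a plan. Its size depends only on $X$ and the guess. Moreover, $W(X_\mu)\ge W(X)+\mathrm{val}(\mu)$.*

*Proof.* Agent $i$ receives only pieces of her own color, and only if she is eligible. These pieces agree in sign in each coordinate. Eligibility therefore gives $c_i,r_i\ge0$.

Exactly $c_i$ of her slots are not matched to blockers, so $h_i\le c_i$. If $P$ is odd, the other $c_i-h_i$ of these slots are matched to one another. Hence $P(c_i-h_i)$ is even for every $P$, and $\ell_i$ is a nonnegative integer. So $X_\mu$ is a plan.

Her new utility is $Pc_i+2r_i$, which is $u_i$ plus the shifts of her pieces. These shifts agree in sign. By Observation 2, the change in $f_i$ is at least the sum of her gains from these pieces. Summing over agents proves the inequality.

Every piece has exactly one receiver, so the total utility is $\sum_i u_i+\sum_c(Pd_c+2e_c)$. There are exactly $t$ heavy edges. By (1), these two numbers determine the size. ∎

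**Lemma 4.** *If $X$ is an optimal plan of size $s$, then one iteration of Phase 2 produces an optimal plan of size $s+1$.*

*Proof.* By Theorem 1(a), there is an optimal plan $Y=(H',\ell')$ of size $s+1$ that is close to $X$. Let $u'_i$ be its utilities, and let $T=\{i:u'_i\ne u_i\}$. Since $|T|\le4P$, one of our colorings is injective on $T$.

If $i\in T$ has color $c$, set

$$(d_c,e_c)=\big(\kappa(u'_i)-\kappa(u_i),\ \lambda(u'_i)-\lambda(u_i)\big).$$

Use $(0,0)$ for all other colors, and put $t=|H'|$. We have $|e_c|<P$ and $|Pd_c+2e_c|\le4P^2$, so $|d_c|\le4P+2$. Thus this is a guess. Every agent in $T$ is eligible for the pieces of her color.

We construct an admissible matching $\mu$. First match the blockers of the pieces so that each piece with nonzero first coordinate is received by the agent in $T$ of its color. Every agent $i$, whether in $T$ or not, now has exactly $\kappa(u'_i)$ unmatched slots.

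Her degree $h'_i$ in $H'$ is at most $\kappa(u'_i)$, so we can match $h'_i$ of these slots to her goods in $H'$. If $P$ is odd, then $\kappa(u'_i)-h'_i$ is even, and we match her remaining slots in pairs. The last $m-t$ blockers cover the remaining goods.

For $i\in T$, her gains from all pieces of her color sum to $f_i(u'_i)-f_i(u_i)$. Pieces with first coordinate zero go to an agent of maximum gain, which can only increase the total. Hence

$$\mathrm{val}(\mu)\ge W(Y)-W(X).$$

The matching found for this guess has at least this value. By Lemma 3, its plan has objective at least $W(Y)$. The plan also has the same total utility and the same number of heavy edges as $Y$. By (1), its size is $s+1$. ∎

For the rounding we use the following case of the theorem of Baker and Wüstholz [6]. Let $Z,D\ge3$. Let $z_1,\dots,z_k$ be integers in $[2,Z]$, and let $a_1,\dots,a_k$ be integers in $[-D,D]$. If $\Lambda=\sum_j a_j\ln z_j$ is nonzero, then

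$$|\Lambda|\ge\exp\big(-c(k)(\ln Z)^k\ln D\big),$$

where $c(k)=k^{O(k)}$ is an explicit increasing function.

**Lemma 5.** *One can compute an integer $L=P^{O(P)}\,m\log(B+2)$ such that $\Gamma=2^{-L}$ has the following property. Every plan of size $m$ that does not maximize $W^*$ falls short of the maximum by at least $\Gamma$.*

*Proof.* Let $X$ be such a plan. If some utility is zero, it falls short by at least $2$.

Otherwise, apply Theorem 1(b) to $W^*$. We obtain a plan $Y$ of size $m$ that is close to $X$ and has $W^*(Y)>W^*(X)\ge0$. Its utilities are positive as well. Thus

$$B\big(W^*(Y)-W^*(X)\big)=\sum_i b_i\big(\ln u_i(Y)-\ln u_i(X)\big)$$

is a nonzero linear form in at most $8P$ logarithms of integers in $[2,Pm]$.

Apply the Baker–Wüstholz bound with $Z=Pm+1$ and $D=B+2$. Since $(\ln Z)^k\le k!\,Z$, we get

$$W^*(Y)-W^*(X)\ge\frac1B\exp\big(-c(8P)\,(8P)!\,(Pm+1)\ln(B+2)\big).$$

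The maximum of $W^*$ is at least $W^*(Y)$, so the lemma follows. ∎

**Theorem 2.** *If $2p$ is an integer, an allocation of maximum weighted Nash social welfare can be computed in time $p^{O(p)}$ times a polynomial in the input length. The entitlements are arbitrary rationals given in binary.*

*Proof.* The empty plan is the only plan of size zero. By Lemma 4 and induction, the final plan maximizes $W$ among plans of size $m$. By (2), it is within $\Gamma/2$ of the maximum of $W^*$. By Lemma 5, it attains that maximum. Observation 1 then shows that the returned allocation is optimal.

Phase 1 computes $\mathrm{poly}(n,m,P)$ logarithms to $O(L)$ bits. Phase 2 has $m$ iterations, each with $P^{O(P)}m\log(2n)$ guesses. For each guess, there are $O(m+nP)$ slots, so the matching problem has size polynomial in $n$, $m$, $P$ and $L$. The total time is $P^{O(P)}\,\mathrm{poly}(n,m,\log B)$. ∎

Phase 2 uses only concavity. It therefore maximizes $\sum_i f_i(v_i(A_i))$, with the same dependence on $p$, for any non-decreasing concave functions given by rational tables.

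## 6 Approximation for General Two Value Instances

In this section $p$ is part of the input and is given in binary. We use the randomized algorithm for exact matching [9, 20]. Its input is a graph with nonnegative integer edge costs and a target. If a perfect matching of exactly the target cost exists, it finds one with high probability. Its running time is polynomial in the size of the graph and the largest cost.

**Theorem 3.** *Let $2p$ be an integer and $0<\varepsilon\le1$. A randomized algorithm finds, with high probability, an allocation whose weighted Nash social welfare is at least $e^{-\varepsilon}$ times the optimum. It runs in time polynomial in the input length and $1/\varepsilon$.*

*Proof.* We represent plans by matchings in a multigraph. Its vertices are the goods and, for each agent $i$, the *blocks* $(i,1),\dots,(i,2m)$. Every edge has a size and an interval.

- Block $(i,j)$ is joined to each good that is heavy for $i$. Such an edge has size $1$ and interval $(P(j-1),\,Pj]$.
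- Blocks $(i,j)$ and $(i,j+1)$ are joined by one edge for each $1\le t\le\min(P,m)$. This edge has size $t$ and interval $(P(j-1),\,P(j-1)+2t]$.

An edge of agent $i$ with interval $(x,y]$ has weight $f_i^*(y)-f_i^*(x)$.

A matching defines a plan of the same size. Its edges to goods form $H$, and $\ell_i$ is the total size of its edges between blocks of $i$. The intervals of agent $i$ are disjoint, and their total length is her utility. By Observation 2, the plan has $W^*$ at least $-nC$ plus the weight of the matching.

Conversely, every plan of size $m$ arises from a matching for which equality holds. Match the heavy goods of agent $i$ to her first $h_i$ blocks. Place her $\ell_i$ light goods on the following pairs of blocks, $P$ at a time, with any remainder last. Her intervals then cover exactly $(0,u_i]$.

It remains to approximate the maximum weight of a matching of size at most $m$. Such a matching has at most $m$ edges. Round each weight to a nonnegative integer multiple of $\theta=\varepsilon/(2m)$, with error at most $\theta$. The multipliers are polynomially bounded, since every weight is $O(\log(Pm))$.

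Let $K$ exceed the total size of all edges. Give each edge the cost $K\cdot(\text{multiplier})+\text{size}$. The cost of a matching then determines both its rounded weight and its size.

To pass to perfect matchings, double the number of vertices. Join the new vertices to all other vertices at cost zero. Then replace each edge by a path of three edges, with its cost on the first, which removes parallel edges.

Run the exact matching algorithm for all targets that encode a size of at most $m$, and keep the matching of largest rounded weight. Its plan is within $2m\theta=\varepsilon$ of the maximum of $W^*$. In particular it has $W^*\ge-1$, so all its utilities are positive. Observation 1 completes the proof. ∎

For other values of $p$, the authors of [1] round to a neighboring integer and lose a factor of at most $\sqrt2$. We solve the problem at both neighboring half-integers and take the better solution.

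**Theorem 4.** *There is a randomized polynomial-time $1.107$-approximation algorithm for weighted Nash social welfare with values $\{1,p\}$, for arbitrary rational $p\ge1$. For each fixed $p$, the algorithm can be made deterministic.*

*Proof.* Write $\mathrm{NSW}_r$ for the welfare when light goods are worth $1$ and heavy goods are worth $r$, and write $\mathrm{OPT}_r$ for its maximum. Put $p_1=\lfloor2p\rfloor/2$ and $p_2=p_1+1/2$. Choose $\alpha\in[0,1)$ with $p=p_1^{1-\alpha}p_2^{\alpha}$.

For $x\in[0,1]$ we have

$$1+(p-1)x\le\big(1+(p_1-1)x\big)^{1-\alpha}\big(1+(p_2-1)x\big)^{\alpha}.$$

Indeed, the left side is linear, the right side is concave, and they agree at $x=0$ and $x=1$. Apply this to each bundle of an optimal allocation, with $x$ the fraction of its goods that are heavy for the owner. This gives

$$\mathrm{OPT}_p\le\mathrm{OPT}_{p_1}^{1-\alpha}\,\mathrm{OPT}_{p_2}^{\alpha}.$$

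Let $A^1$ and $A^2$ be the allocations that Theorem 3 returns for $p_1$ and $p_2$. Then

$$\mathrm{NSW}_p(A^1)\ge e^{-\varepsilon}\,\mathrm{OPT}_{p_1},\qquad \mathrm{NSW}_p(A^2)\ge e^{-\varepsilon}\,\frac{p}{p_2}\,\mathrm{OPT}_{p_2}.$$

The larger of these two welfare values is at least their geometric mean with exponents $1-\alpha$ and $\alpha$. Since $p/p_2=(p_1/p_2)^{1-\alpha}$ and $p_1/p_2\ge2/3$, it is at least

$$e^{-\varepsilon}\Big(\frac{p_1}{p_2}\Big)^{\alpha(1-\alpha)}\mathrm{OPT}_p\ \ge\ e^{-\varepsilon}\Big(\frac23\Big)^{1/4}\mathrm{OPT}_p.$$

Comparing the two allocations approximately loses at most another factor $e^{\varepsilon}$. As $(3/2)^{1/4}<1.1067$, the choice $\varepsilon=10^{-4}$ gives the claimed ratio. For fixed $p$, use Theorem 2 in place of Theorem 3. ∎

## References

[1] H. Akrami, B. R. Chaudhury, K. Mehlhorn, G. Shahkarami, and Q. Vermande. Nash social welfare for 2-value instances. arXiv preprint, June 2021.

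[2] H. Akrami, B. R. Chaudhury, M. Hoefer, K. Mehlhorn, M. Schmalhofer, G. Shahkarami, G. Varricchio, Q. Vermande, and E. van Wijland. Maximizing Nash social welfare in 2-value instances. In *AAAI*, 2022.

[3] H. Akrami, B. R. Chaudhury, M. Hoefer, K. Mehlhorn, M. Schmalhofer, G. Shahkarami, G. Varricchio, Q. Vermande, and E. van Wijland. Maximizing Nash social welfare in two-value instances: Delineating tractability. *Mathematics of Operations Research*, 2025.

[4] S. Aggarwal, R. Vaish, and J. Yadav. Easier, but not easy: Nash welfare under lexicographic valuations. arXiv:2608.24537, 2026.

[5] N. Alon, R. Yuster, and U. Zwick. Color-coding. *Journal of the ACM*, 42(4), 1995.

[6] A. Baker and G. Wüstholz. Logarithmic forms and group varieties. *Journal für die reine und angewandte Mathematik*, 442, 1993.

[7] S. Barman, S. K. Krishnamurthy, and R. Vaish. Greedy algorithms for maximizing Nash social welfare. In *AAMAS*, 2018.

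[8] A. Bouchet and W. H. Cunningham. Delta-matroids, jump systems, and bisubmodular polyhedra. *SIAM Journal on Discrete Mathematics*, 8(1), 1995.

[9] P. M. Camerini, G. Galbiati, and F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. *Journal of Algorithms*, 13(2), 1992.

[10] M. Chakraborty, A. Igarashi, W. Suksompong, and Y. Zick. Weighted envy-freeness in indivisible item allocation. *ACM Transactions on Economics and Computation*, 9(3), 2021.

[11] C. Cousins, V. Viswanathan, and Y. Zick. Dividing good and better items among agents with bivalued submodular valuations. arXiv:2302.03087, 2023.

[12] J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *Journal of Research of the National Bureau of Standards*, 69B, 1965.

[13] F. Eisenbrand, L. Rohwedder, and K. Węgrzycki. Sensitivity, proximity and FPT algorithms for exact matroid problems. In *FOCS*, 2024.

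[14] F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms*, 16(1), 2020.

[15] K. Etessami, A. Stewart, and M. Yannakakis. A note on the complexity of comparing succinctly represented integers, with an application to maximum probability parsing. *ACM Transactions on Computation Theory*, 6(2), 2014.

[16] Y. Feng and S. Li. A note on approximating weighted Nash social welfare with additive valuations. In *ICALP*, 2024.

[17] Y. Feng, W. Hu, and S. Li. New convex programming technique for Nash social welfare and scheduling. arXiv:2604.24120, 2026.

[18] J. Garg, E. Husić, A. Murhekar, and L. A. Végh. Tractable fragments of the maximum Nash welfare problem. In *WINE*, 2022.

[19] E. Lee. APX-hardness of maximizing Nash social welfare with indivisible items. *Information Processing Letters*, 122, 2017.

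[20] K. Mulmuley, U. V. Vazirani, and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica*, 7(1), 1987.

[21] M. Naor, L. J. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. In *FOCS*, 1995.

[22] W. Suksompong and N. Teh. On maximum weighted Nash welfare for binary valuations. *Mathematical Social Sciences*, 117, 2022.

[23] V. Viswanathan. A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations. arXiv:2607.13340, 2026.

[24] V. Viswanathan and Y. Zick. A general framework for fair allocation under matroid rank valuations. In *EC*, 2023.
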